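# Parameterizing the Weight Enumerator: Hardness for All Universal Minor-Closed Classes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The FKT method computes the weight enumerators of planar binary codes in polynomial time. For perfect matchings, Curticapean and Xia showed that a single vortex defeats this method. We show that vortices cause hardness throughout the minor-closed classes of binary codes. Call such a class *universal* if every graph is a vertex-minor of some member, however large that member may be. We prove that weight enumerators are #P-hard on every universal class. The reason is structural: a universal class contains all graphic codes, all cographic codes, or all planar networks with a periodic vortex in one face. In particular, it is always universal with polynomial overhead. The proof does not use the matroid minors structure theorem. Tractability of the remaining classes is expected, but it is not proved here.

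## 1 Introduction

The *weight enumerator* of a binary linear code $C\subseteq\mathbb F_2^E$ is $W_C(z)=\sum_{c\in C}z^{|c|}$. If $C$ is the cut space of a graph, then $W_C$ is the partition function of the Ising model, and it is #P-hard to compute [14]. If the graph is planar, then $W_C$ counts weighted perfect matchings in a related planar graph, and the FKT method applies [7].

The *minors* of a code are obtained by puncturing and shortening. They are the minors of its binary matroid, and for cut spaces they correspond to graph minors. We ask which minor-closed classes of codes have hard weight enumerators.

### Algorithms for restricted classes

Polynomial-time algorithms are known for planar codes, for graphs of bounded genus [8], and for codes of bounded branch-width [13]. One might hope to handle every class of graphs that excludes a minor. For perfect matchings, Curticapean and Xia [5] refuted this by pushing all crossings of a graph into one face, which thereby becomes a *vortex*. Thilikos and Wiederrecht [18] then proved that vortices are the only source of hardness for that problem in minor-closed graph classes. Their proof refines the graph minor structure theorem.

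### Towards general minor-closed classes

For codes, a candidate for the boundary of tractability comes from quantum computing. A code $C$ defines the state $\sum_{c\in C}|c\rangle$. The graph states obtainable from it by single-qubit Clifford operations and Pauli measurements are its *vertex-minors* [6]. We call a class of codes *universal* if every graph is a vertex-minor of one of its members.

Geelen and McCarty conjecture that measurement-based computation is classically simulable whenever some vertex-minor is excluded [15]. This is known for circle graphs [11], which include the graphs of planar codes, and a structure theorem for excluded vertex-minors has been announced [1].

Universality does not obviously imply hardness, because it says nothing about size. A pigeonhole argument (Lemma 4) finds a given $p$-vertex graph in a member of length $2^{O(p)}$, which is useless for a reduction. The same gap separates universal from *efficiently* universal quantum resources [19].

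### Our results

We close this gap for all minor-closed classes.

**Theorem 1.** *Let $\mathcal C$ be a universal minor-closed class of binary linear codes, and let $z\notin\{-1,0,1\}$ be a fixed rational number. Computing $W_C(z)$ for $C\in\mathcal C$ is #P-hard under polynomial-time Turing reductions.*

**Theorem 2.** *For every such class, a polynomial-time algorithm maps each $p$-vertex graph $H$ to a code $C\in\mathcal C$ of length $O(p^4)$, together with a reduction of $C$ to $H$ as a vertex-minor. Every code obtained from $C$ by repeating coordinates also lies in $\mathcal C$.*

Thus a minor-closed class either excludes a vertex-minor or is an efficiently universal resource. Both theorems follow from a statement about unavoidable minors, Theorem 19. We do not prove the converse of Theorem 1, so we obtain the hardness side of the expected dichotomy.

The proof has three steps. Section 3 finds a large grid next to a prescribed minor, at a cost that does not depend on that minor. Section 4 attaches a universal part of the code to the boundary of the grid. Section 5 replaces this part by a small periodic one, using only minor operations. The only deep tool is the grid theorem for binary matroids [9].

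The idea of confining all non-planarity to one face is due to [5]. It is related to the use of magic states in matchgate circuits [12].

## 2 Preliminaries

All vector spaces are over $\mathbb F_2$. We work with Bouchet's isotropic systems [2, 3], which are stabilizer groups without signs.

### 2.1 Systems and vertex-minors

Let $L$ be a Lagrangian (maximal isotropic) subspace of a symplectic space, and let $A$ be isotropic. The *reduction* $L/A=((L\cap A^\perp)+A)/A$ is a Lagrangian of $A^\perp/A$. Reductions compose, and they do not increase the distance $d(L,L')=\dim L-\dim(L\cap L')$.

A *system* with *elements* $E$ and *terminal space* $V$ is a Lagrangian
$$S\subseteq V\oplus\bigoplus_{e\in E}V_e,\qquad V_e=\{0,x_e,y_e,z_e\}.$$
Its vectors are called *words*. To *fix* $e$ is to reduce by one of its three *options* $x_e,y_e,z_e$. A *pattern* is a choice of options for some elements. It is *plain* if it uses no $y_e$. Fixing all elements gives a Lagrangian of $V$, called a *response*.

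A code $C$ has the system $\{\sum c_ex_e+c'_ez_e: c\in C,\ c'\in C^\perp\}$, with $V=0$. Plain patterns give exactly its minors. A graph has the system spanned by the words $x_v+\sum_{u\sim v}z_u$. A *vertex-minor* is obtained by any pattern, followed by renaming the options of the remaining elements.

If $(I\,|\,A)$ generates $C$, then the bipartite graph $G$ with biadjacency matrix $A$ is a *fundamental graph* of $C$. Its sides consist of *basis* and *non-basis* elements. Up to swapping some $x_e$ and $z_e$, the code and $G$ have the same system. Deleting a vertex of $G$ is a plain fixing. Every fundamental graph of a minor is an induced subgraph of a fundamental graph of $C$.

Suppose $V=0$, and let $S_Z$ be the space of words supported in $Z\subseteq E$. The *order* of $Z$ is $\lambda(Z)=|Z|-\dim S_Z$. For a graph, this is the rank of the adjacency matrix between $Z$ and $E\setminus Z$. We use the following standard facts.

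- The function $\lambda$ is symmetric and submodular. Fixing an element lowers it by $0$ or $1$.
- The *guts* $S_Z^\perp/S_Z$ have dimension $2\lambda(Z)$, and $S$ identifies them with the guts of $E\setminus Z$.
- Any two patterns on all of $Z$ give systems at distance at most $\lambda(Z)$.
- In two systems at distance $b$, orders differ by at most $b$.

For disjoint $A,B\subseteq E$, let $\kappa(A,B)$ be the least order of a set that contains $A$ and avoids $B$. Rank-width is the branch-width of $\lambda$.

**Fact 3.** *(a) [16] Some plain pattern on $E\setminus(A\cup B)$ gives a system with $\lambda(A)=\kappa(A,B)$.*

*(b) [9] Every planar code is a minor of every code of sufficiently large rank-width.*

**Lemma 4.** *Let a pattern $t$ have response $L$. As the option of one element $e$ varies, the response either stays constant or runs through the three Lagrangians containing a hyperplane $H_e$ of $L$. If $H_e=H_f$ with $e\ne f$, then a pattern that differs from $t$ exactly at $e$ and $f$ also has response $L$. Consequently, $L$ is the response of a pattern with fewer than $2^{\dim L}$ options $y$.*

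*Proof.* Fix all elements other than $e$. If $V_e$ now contains a nonzero word, then the system is a direct sum and the response is constant. Otherwise the words inside $V$ form a space $H_e$, and the system identifies $H_e^\perp/H_e$ with $V_e$.

Now let $H=H_e=H_f$, and fix all elements other than $e,f$. No nonzero word lies in $V_e$, in $V_f$ or in $\langle t_e,t_f\rangle$, since otherwise one of the two responses would be constant. Hence $H$ consists of words, and $v+t_e+t_f$ is a word for $v\in L\setminus H$.

Counting dimensions gives a nonzero word $a_e+a_f\in V_e\oplus V_f$. It is orthogonal to $v+t_e+t_f$, so $a_e\notin\langle t_e\rangle$ and $a_f\notin\langle t_f\rangle$. The options $t_e+a_e$ and $t_f+a_f$ therefore give the response $L$.

In a pattern for $L$ with the fewest options $y$, the elements fixed at $y$ thus have distinct hyperplanes. ∎

We write $M(K_q)$ for the cut code of $K_q$. In every bipartition of the edges of $K_q$, one side is connected and spanning. So a set of order at most $k$ in $M(K_q)$ has a side with at most $k^2$ edges.

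**Lemma 5.** *Let the elements of a system be the edges of $K_q$, and let $\dim V=2r$. Suppose that $z_e+z_f+z_g$ is a word for every triangle $efg$, and that $V$ contains no nonzero word. Then there are at least $2^{r(r+1)/2}$ responses.*

*Proof.* Let $I$ be spanned by the triangle words. The vectors $z_e$ span a Lagrangian $Z$ of $I^\perp/I$. The pattern $(x_e+d_ez_e)_e$ induces the graph of the symmetric form $\sum d_e\,z_e\otimes z_e$. These are all the symmetric forms, so every Lagrangian transversal to $Z$ is induced.

The system identifies $V$ with $A^\perp/A$ for an isotropic $A\subseteq I^\perp/I$. Any Lagrangian of $A^\perp/A$ transversal to $Z/A$ lifts to an isotropic space that meets $Z$ trivially. This space extends to a Lagrangian transversal to $Z$. Hence all $2^{r(r+1)/2}$ Lagrangians transversal to $Z/A$ are responses. ∎

### 2.2 Networks and vortices

Let $\Omega=\{1,\dots,2k\}$ be a set of *terminals*. Let $V_\Omega$ be the space of its even subsets modulo $\Omega$, with the intersection form. Its Lagrangians are the self-dual codes on $\Omega$. We use the following terms.

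- A *pair* is a set of two terminals, and to *close* a pair is to reduce by it. The *caps* are the pairs $\{2i-1,2i\}$.
- A *pairing* is a partition of $\Omega$ into pairs. We identify it with the code that it spans.
- The distance from a self-dual code $L$ to a nearest pairing is $\nu(L)$. It is the least rank, modulo $L$, of the pairs of a pairing.
- The *support* of $L$ consists of the terminals that lie in no pair belonging to $L$.
- A *triple* of a system consists of three disjoint pairs that are congruent modulo the system. Disjoint triples are *independent* if their classes are linearly independent.

Closing a pair lowers $\nu$ by $0$ or $1$, and it never increases the size of the support. The terminals of a triple with nonzero class lie in the support. Indeed, a word that splits one of its pairs must split all three.

A sequence of fixings and closings is *faithful* if no imposed vector is a word at the moment it is imposed. Any sequence of plain fixings and closings of caps can be made faithful: switch an offending option to the other plain option, and leave an offending cap open. The result changes only by caps that are words.

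Let $\Pi$ be an isotropic space on coordinates that the sequence does not touch, and suppose that the sequence spans $A$ and is faithful for $S/\Pi$. Then $(S+A)\cap\Pi=S\cap\Pi$. In other words, *the sequence creates no new relations within $\Pi$.*

A *network* is a 4-regular graph that may have dangling *ends*. For a vertex $u$, let $V_u$ consist of the even sets of its half-edges, modulo the set of all four. The even subgraphs then form a system whose terminals are the ends [3]. This is the combinatorial form of the Majorana description in [11]. Fixing $u$ splits it into two wires.

In a plane network, we colour the faces black and white. We name the options so that white faces use $x$, black faces use $z$, and $y$ is the crossing. Plane networks without ends are medial graphs, and they give exactly the planar codes.

We write $S\circ F$ for the system obtained by gluing the terminals of $S$ to the ends of $F$. If $L$ is a self-dual code and $F$ is plane, then all non-planarity of $L\circ F$ lies in the face occupied by $L$. We call $L$ a *vortex*, without assuming a bound on its depth.

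The *mesh* with $n$ wires and $h$ rows, for even $n$, has $n$ wires running downwards. Each row contains one vertex on wires $c,c+1$ for each *column* $c=1,\dots,n-1$, in this order. The plain options of a vertex $u$ are *straight*, $s_u$, and *turn*, $r_u$. For $u,u'$ in the same column, the faces between them sum to the word
$$f(u,u')=r_u+r_{u'}+\sum\{s_v: v\text{ lies between }u\text{ and }u'\text{ in an adjacent column}\}.$$
Let $I$ be the span of these words. The mesh identifies the terminal space of its $2n$ ends with $I^\perp/I$. So any system that contains all words $f(u,u')$ is the mesh glued to an *outer system*.

A plane network has *width* at most $n$ if it can be drawn so that each horizontal line meets at most $n$ wires. Turns generate all planar pairings of the ends of the mesh. Hence every plane network of width at most $n$ with $n$ top ends and $n$ bottom ends is a plain reduction of a mesh. The number of rows needed depends only on $n$ and the number of vertices.

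Close the ends of the mesh planarly, so that the all-straight pattern leaves a single closed curve. This gives a planar code $N(n,h)$. It has a fundamental graph in which deleting a vertex means fixing it straight. In this graph, $u$ and $u'$ are distinguished exactly by the vertices $v$ that occur in $f(u,u')$.

## 3 Finding a grid next to a minor

From now on, $\mathcal C$ is a universal minor-closed class. Until the proof of the main theorems, we assume that it contains neither $M(K_s)$ nor its dual, for some fixed $s$.

A code is *$g$-connected* if, for every $k$, each set of order at most $k$ has a side with at most $g(k)$ elements.

**Lemma 6.** *There is a function $g$ with the following property. For every $q$, some code $M_0$ with $M(K_q)$ as a vertex-minor is a minor of infinitely many $g$-connected members of $\mathcal C$.*

*Proof.* For $q'\ge q$, take a minor-minimal $M\in\mathcal C$ with $M(K_{q'})$ as a vertex-minor, on the element set $T$. Every pattern that realizes this vertex-minor uses only options $y$.

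A set of order at most $k$ has a side $Z$ with $|Z\cap T|\le k^2$. Regard the guts of $Z\setminus T$ as its terminal space. Lemma 4 gives $|Z\setminus T|<2^{k+k^2}$. So $M$ is $g$-connected for a function $g$ independent of $q'$.

By Lemma 4 again, $M$ has a minor of size bounded in $q$ with $M(K_q)$ as a vertex-minor. One such minor occurs for infinitely many $q'$. ∎

The point of the next statement is that $b$ does not depend on $M_0$.

**Proposition 7.** *For every $w$ there is $b$ with the following property. Let $\mathcal M\subseteq\mathcal C$ be an infinite set of $g$-connected codes with a common minor $M_0$. Then some $M\in\mathcal M$ has a minor $M_0'\oplus N$, where $N$ has rank-width at least $w$ and the systems of $M_0'$ and $M_0$ are at distance at most $b$.*

We prove this by growing a homogeneous structure in a fundamental graph $G$ of $M$.

**Definition 8.** Let $Y$ be a vertex set that contains an induced fundamental graph of $M_0$. A *chain* over $Y$ consists of disjoint *blocks* $B_i=\{(i,\alpha):\alpha\in B\}$ outside $Y$, for $i=1,\dots,m$, with two properties.

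- The side of $(i,\alpha)$ and its neighbours in $Y$ depend only on $\alpha$.
- For non-basis $\alpha$ and basis $\beta$, the adjacency of $(i,\alpha)$ and $(j,\beta)$ is given by a matrix $A_+$, $A_0$ or $A_-$, according as $i<j$, $i=j$ or $i>j$.

Put $H=A_0+A_+$ and $\Delta=A_-+A_+$. The pair $\alpha,\beta$ is *irregular* if $H$ or $\Delta$ is nonzero at it. The chain is *connected* if the irregular pairs form a connected graph on $B$. Its *rank* $\gamma$ is the rank of the adjacency matrix between $B_2$ and $Y\cup B_1\cup B_m$.

For example, the rows of $N(n,h)$ form a connected chain over the empty set, with $\operatorname{rank}\Delta=n/2-1$.

**Lemma 9.** *A set of order at most $k$ splits at most $|B|^22^k$ blocks of a connected chain. If it contains one block and avoids another, then $k\ge\operatorname{rank}\Delta$. Hence a sufficiently long connected chain has rank-width at least $\operatorname{rank}\Delta$.*

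*Proof.* In every split block, an irregular pair is split. The blocks that split a given irregular pair in the same way contribute distinct rows to the matrix of the cut.

The matrix between two whole blocks has rank $\operatorname{rank}A_++\operatorname{rank}A_-\ge\operatorname{rank}\Delta$. For the last claim, take a balanced cut of a rank decomposition. ∎

Let $Y^+=Y\cup B_1\cup B_m$. The *label* of a vertex is its neighbourhood in $Y^+$. Let $X$ be the set of vertices outside $Y^+$ whose labels lie in the span of the labels of $B_2$.

**Lemma 10.** *Given a sufficiently long connected chain of rank $\gamma$, the code $M$ has a minor $M_0'\oplus N$ with $M_0'$ at distance at most $\gamma$ from $M_0$. The rank-width of $N$ is at least $\operatorname{rank}\Delta$, and at least that of $G[X]$ minus $2\gamma$.*

*Proof.* In the matroid of $G[Y^+\cup X]$, contract $B_1$ and delete $B_m$.

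The label of a non-basis element $e\in X$ is the sum of the labels of some non-basis elements $(2,\alpha)$. Add the fundamental circuits of the corresponding elements $(1,\alpha)$ to that of $e$. The sum avoids $Y$ and $B_m$, so it becomes a cycle inside $X$. Dually, using $B_m$, every basis element of $X$ gives a cocycle inside $X$. These are $|X|$ independent words, so $X$ is the ground set of a direct summand $N$.

The biadjacency matrix of $N$ differs from that of $G[X]$ by a matrix of rank at most $\gamma$. In it, the middle blocks form a chain with the matrices $0,H,\Delta$ in place of $A_+,A_0,A_-$. Lemma 9 applies to this chain.

The other summand results from a pattern on $B_1\cup B_m$, whose adjacency to $Y$ has rank at most $\gamma$. So it is within distance $\gamma$ of $G[Y]$. Deleting the vertices of $Y$ outside $M_0$ gives $M_0'$. ∎

**Lemma 11.** *A sufficiently long connected chain in a member of $\mathcal C$ satisfies $\gamma\le2s^2+4\operatorname{rank}\Delta$.*

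*Proof.* By duality, assume that the non-basis labels have rank at least $\gamma/2$. Represent the basis elements of $Y$ and of the chain by unit vectors. A non-basis element $(i,\alpha)$ then has the vector
$$\ell(\alpha)+H(\alpha)_i+\sum_{j<i}\Delta(\alpha)_j ,$$
where subscripts denote blocks, and $\ell(\alpha)$ is its part in $Y$ plus $\sum_jA_+(\alpha)_j$. The span of the $\ell(\alpha)$ has dimension at least $\gamma/2-\operatorname{rank}\Delta$. It is independent of the unit vectors of $B_1,\dots,B_{m-1}$.

Divide these blocks into groups of five. In the second block of each group, contract all basis elements and a set of non-basis elements that indexes a row basis of $\Delta$. This cancels the terms $\Delta(\alpha)_j$ on all blocks $j$ up to this second block. It creates no relation among the $\ell(\alpha)$ and the unit vectors of the last three blocks of the groups. Indeed, in a nontrivial combination of the contracted non-basis elements, the last group involved leaves a nonzero term in its first block.

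The last three blocks of the groups now give many identical bipartite graphs on independent coordinates. In each of them, a non-basis vertex has the vector $\ell'(\alpha)$ plus the unit vectors of its neighbours. The *tags* $\ell'(\alpha)$ have rank at least $\gamma/2-2\operatorname{rank}\Delta$. Since the chain is connected, the middle one of the three blocks lies in one component. It suffices to show that the tags in a component have rank at most $s^2$.

Consider an induced path with non-basis ends. In one copy of the graph, contract the basis vertices off the path and all but one of the non-basis vertices on it. The remaining element equals the sum of the tags along the path. Using different copies, we obtain all such *path sums* simultaneously in one minor.

Give the basis vertices the tag $0$, and choose one of them as the root; if there is none, the component is a single vertex. Let $U_0=0$. Let $R_k$ be the component of the root among the vertices with tags in $U_k$. Let $U_{k+1}$ be spanned by $U_k$ and the tags of the neighbours of $R_k$.

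Suppose that $s$ neighbours of $R_k$ have tags $\ell_1,\dots,\ell_s$ that are independent modulo $U_k$. Induced paths through $R_k$ give all the vectors $\ell_i+\ell_j$ modulo $U_k$. Contracting $U_k$ then yields $M(K_s)$, a contradiction. So $\dim U_s\le s^2$.

Finally, suppose that some tag lies outside $U_s$. A shortest path from the root to its vertex has a tag in $U_{k+1}\setminus U_k$ for each $k<s$. So the path has $s$ independent prefix sums. Their pairwise sums are path sums, and they again represent $M(K_s)$. ∎

The next lemma is a form of the bridging theorem of Geelen, Hliněný and Whittle [10].

**Lemma 12.** *Suppose that $\kappa(A,B)\ge k$ in a code with fundamental graph $G$. Then some minor has a fundamental graph on $A\cup B\cup D$ that agrees with $G$ on $A\cup B$ and satisfies $\kappa(A,B)\ge k$, where $|D|$ is bounded in terms of $k$.*

*Proof.* Choose $D$ minimal, and assume it is nonempty. Let $t$ be the pattern that deletes the vertices of $D$. Fixing any $e\in D$ at $t_e$ lowers $\kappa$ below $k$. So $\kappa(A,B)=k$, and there is a set $Z$ with $A\subseteq Z\subseteq A\cup D-e$ and $\lambda(Z)=\lambda(Z+e)=k$.

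The sets of order $k$ between $A$ and $A\cup D$ form a lattice. Hence there is a sequence $A=Z_0\subset\dots\subset Z_{|D|}$ of such sets that adds one element at a time. By Fact 3, the plain pattern $t'$ opposite to $t$ attains $\lambda(A)=k$. It therefore identifies the guts of all the $Z_i$.

Under this identification, applying $t$ on $Z_i\setminus A$ gives a linear relation on the guts of $A$. If $i<j$ gave the same relation, then fixing $Z_j\setminus Z_i$ at $t'$ would contradict minimality. The number of possible relations is bounded in terms of $k$. ∎

The *type* of a chain consists of $G[Y]$ and the data of Definition 8, without the length. A type is *realized* if members of $\mathcal M$ contain arbitrarily long chains of that type.

Suppose we can find arbitrarily many disjoint blocks of bounded size over a set $Y$ of bounded size. Then Ramsey's theorem gives a realized type. Old blocks contained in the new ones may be assumed to appear in increasing or decreasing order, which preserves their rank and their irregular pairs.

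**Lemma 13.** *Fix $w$ and $b$, and suppose that the conclusion of Proposition 7 fails for $\mathcal M$. If a connected type of rank $\gamma\le b$ is realized, then so is a connected type of larger rank.*

*Proof.* We first show that the blocks can be enlarged without lowering the rank. Repeatedly choose two unused blocks that have the same adjacency to all previously chosen vertices, together with a vertex $e$ outside both that distinguishes them. This is possible. Many unused blocks agree on the chosen vertices, and if no two of them were distinguished, then the union of half of them would have order at most $|B|$. That contradicts $g$-connectivity.

After applying Ramsey's theorem, $e$ forms an irregular pair with a vertex of one of its two blocks. Adding $e$ to that block gives a larger connected type. If the rank ever rises, we are done. So we may assume $|B|>g(k)$, where
$$c=2(w+2\gamma)+\gamma,\qquad k=2c+\gamma+1 .$$

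Take a very long chain, and let $Q$ consist of the vertices outside $X\cup Y^+$. By Lemma 10, $G[X]$ has rank-width less than $w+2\gamma$. Mark one vertex in each middle block. The tree of a rank decomposition contains a path with many marked branches. Intervals of this path give many disjoint sets $W_i\subseteq X$, each with many marks and with order at most $c$ in $G-Q$. By Lemma 9, each $W_i$ contains a whole block $P_i$.

By $g$-connectivity, every set between $P_i$ and $W_i$ has order at least $k$ in $G$. So $\kappa(P_i,Q)\ge k-c$ in $G[W_i\cup Q]$. For each $i$ in turn, apply Lemma 12 with the value $k-c$ to $P_i$ and the complement of $W_i$. This replaces $W_i$ by a bounded set $P_i\cup D_i$ and preserves all adjacencies outside $D_i$.

The current graph without $Q$ always represents a minor of $G-Q$, so $P_i\cup D_i$ has order at most $c$ in it. Hence $\kappa(P_i,Q)\ge k-2c>\gamma$ in the graph induced on $P_i\cup D_i\cup Q$. This remains true if we replace $Q$ by a bounded subset $Q_i$ whose neighbourhoods in $P_i\cup D_i$ span the same space.

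By the sunflower lemma, we may assume that the sets $Q_i$ pairwise meet in one set $Q_0$. By Ramsey's theorem, the sets $P_i\cup D_i\cup(Q_i\setminus Q_0)$ form a chain over $Y^+\cup Q_0$. Add its first block to this base set. In the other blocks, keep only the component $K_i\supseteq P_i$ of the graph of irregular pairs.

If $K_i$ meets $Q$, then its labels have rank greater than $\gamma$, by the definition of $Q$. Otherwise $K_i$ has order greater than $\gamma$ within $P_i\cup D_i\cup Q_i$. Every vertex of this set outside $K_i$ either lies in $Q_0$ or has the same adjacency to $K_i$ as its copy in the first block. So in both cases the new connected chain has rank greater than $\gamma$. ∎

*Proof of Proposition 7.* Let $b=2s^2+4w+3$, and suppose that the conclusion fails. Single vertices on one side with equal neighbourhoods in $M_0$ give a realized connected type of rank at most $1$. Applying Lemma 13 repeatedly, we obtain a realized connected type of rank greater than $b$.

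Removing a non-cut vertex from $B$ lowers the rank by at most $3$. So some realized connected type has $b-3<\gamma\le b$. Lemma 10 gives $\operatorname{rank}\Delta<w$, and this contradicts Lemma 11. ∎

## 4 Attaching a mesh

We next connect the two summands of Proposition 7.

**Proposition 14.** *For every $a$ there is $n$ such that the following holds for every $h$. There is a system $S$ with at most $n$ ordered terminals such that*

- *some response of $S$ has $\nu\ge a$, and*
- *$S\circ F$ is the system of a code in $\mathcal C$ for every plane network $F$ of width at most $n$ that has at most $h$ vertices and whose ends are these terminals, all on top.*

*Proof.* Choose $j$ large in terms of $a$, and an even $n>4j+2$. Choose $h_0$ large in terms of $n$, $j$ and $h$. Choose $w$ so that rank-width $w$ forces the minor $N(n,h_0)$. Take $b$ from Proposition 7, and choose $q$ large in terms of $b$ and $j$.

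By Lemma 6 and Proposition 7, some $g$-connected $M\in\mathcal C$ has a minor $M_0'\oplus N(n,h_0)$. Here a pattern on $M_0'$ leaves a system within distance $b$ of $M(K_q)$, on an element set $T$. Choose a fundamental graph of $M$ that displays this minor, with the graph of $N(n,h_0)$ from Section 2.2.

Let $R$ be a large set of rows of the mesh. In every system considered below, a set of order at most $2j$ has a side with at most $f_T=(2j+b)^2$ elements of $T$. By Lemma 9, it also has a side with at most $f_R$ elements of $R$, where $f_R$ depends only on $n$ and $j$.

Call $Z$ *separating* if $|T\setminus Z|\le f_T$ and $|R\cap Z|\le f_R$. Unions and intersections of two separating sets of order $j$ are again separating. In $M$, all separating sets have order at least $j$, by $g$-connectivity. This property persists when $R$ is replaced by a large subset of its rows.

We apply the following procedure three times. Given a pattern on some elements outside $T\cup R$, fix a maximal set of them such that all separating sets still have order at least $j$. For each unfixed element $e$, there are then separating sets $Z$ and $Z+e$ of order exactly $j$. By submodularity, *all unfixed elements lie inside one separating set of order $j$, and outside another one.*

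First, let $R$ consist of all rows, and apply the procedure to deleting the vertices outside the displayed minor. Let $U$ be the set of survivors. All but $f_R$ rows avoid a set of order $j$ that contains $U$. These rows have at most $2^{jn}$ different adjacencies to $U$. Replace $R$ by a large set of rows with the same adjacency.

Second, apply the procedure to deleting the vertices of the other rows. As before, many rows of $R$ have the same adjacency to the survivors. No survivor lies between two such rows, because it would distinguish them. Replace $R$ by its rows from the first to the last of these.

Any two vertices of $R$ in one column now have the same neighbours outside $R$. So all words $f(u,u')$ of the mesh $R$ are words of the current code $M_1\in\mathcal C$. Hence $M_1$ is the mesh $R$ glued to an outer system. It remains to find a good response of this outer system.

Third, apply the procedure to the pattern on all elements outside $T\cup R$ that produces the approximate copy of $M(K_q)$. The unfixed elements avoid a separating set $Z$ of order $j$; if there are none, take $Z=T$. Modulo the current system, the cycle words of $K_q$ supported in $Z$ have rank at most $j+b$.

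By Ramsey's theorem, there is a large complete subgraph in $Z$ whose triangle words are all congruent. Fix the three edges of one triangle at $z$. Then all triangles on the other vertices of this subgraph are words. Let $T'$ be the edge set on these vertices. We may assume $|T'|>f_T$, which gives $\kappa(T',R)\ge j-3$. By Fact 3, we can fix all other elements so that $\lambda(T')\ge j-3$.

The outer system now has the elements $T'$, and its terminals are the $2n$ ends of $R$. Let $\Gamma$ be its space of words inside the terminal space. Then $\dim\Gamma^\perp/\Gamma\ge2(j-3)$. Closing a pair that is not in $\Gamma^\perp\setminus\Gamma$ preserves this dimension.

As long as possible, close such pairs of consecutive ends on the top or on the bottom. At the end, all even subsets of either side lie in $\Gamma^\perp$, and one side has at least $j-2$ ends. By symmetry, let this be the top, and call its set of ends $\Omega$. Close the bottom ends by caps.

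Now $V_\Omega$ contains no nonzero word. By Lemma 5, there are $2^{r(r+1)/2}$ responses, where $r=|\Omega|/2-1$. At most $|\Omega|!\,2^{a|\Omega|}$ self-dual codes have $\nu<a$. Since $j$ is large, some response has $\nu\ge a$.

Let $S$ be the outer system of $M_1$ with the same pairs closed. These closings are planar. So, together with any admissible $F$, they are obtained from $R$ by a plain pattern. ∎

## 5 Reducing to vortices

The response in Proposition 14 may use arbitrarily many options $y$, and it therefore does not describe a minor. We now extract a plain response with many independent triples.

**Lemma 15.** *If $\nu(L)=a$, then at most $\varphi(a)$ self-dual codes at distance $1$ from $L$ have smaller $\nu$, for some function $\varphi$.*

*Proof.* Each such code is $(L\cap v^\perp)+\langle v\rangle$ for a vector $v$ in a nearest pairing. One pairing gives fewer than $2^a$ of these codes, so it suffices to bound the number of nearest pairings.

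Fix a nearest pairing $P$. Any other nearest pairing $P'$ is at distance at most $2a$ from $P$, so it omits at most $4a$ pairs of $P$. Let $\pi=\{p,p'\}$ be an omitted pair. We claim that $\pi\notin L$, and that $\pi$ is not congruent modulo $L$ to a common pair $\pi'$ of $P$ and $P'$.

Suppose otherwise, and let $\{p,k\},\{p',k'\}\in P'$. Replace these two pairs by $\pi$ and $\{k,k'\}$ to obtain $P''$. Then $P''+L\subseteq P'+L$. The inclusion is strict, since the word $\pi$ or $\pi+\pi'$ is orthogonal to $P''+L$ but not to $\{p,k\}$. So $P''$ is nearer to $L$, a contradiction.

Hence $P'$ can omit only pairs whose class modulo $L$ contains at most $4a$ pairs of $P$. There are at most $4a2^a$ such pairs. ∎

**Lemma 16.** *Let $w\ge3$, and let $L$ have sufficiently large support. Closing suitable caps gives a code with $w$ independent triples, or a code with $\nu\le2$ and support of size at least $w$.*

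*Proof.* Closing a cap that meets a pair of $L$ preserves the size of the support. So we may assume that $L$ contains no pair. For a set $J$ of caps, let $L_J$ be obtained by closing all other caps.

We first find a large $J$ for which $L_J$ is a pairing. If the caps have large corank modulo $L$, take the complement of a basis. Otherwise, take a large set $J$ of caps that occur in exactly the same relations. The only relation among the caps in $L_J$ is then their total sum. So for every even set of caps, some word of $L_J$ splits exactly those caps.

Fix a cap $c_0\in J$, and choose words $v_c$ that split $c_0$ and $c$ and that agree on $c_0$. By orthogonality, the relation $c'\subseteq v_c$ is a tournament. Keep only the caps of a large transitive subtournament. For consecutive $c,c'$ in it, $v_c+v_{c'}$ becomes a pair. So the resulting code is a pairing.

Enlarge $J$ to a maximal set for which $L_J$ is a pairing $P$. The caps outside $J$ are independent modulo $L$, since a dependent one could be added to $J$. So every $\pi\in P$ is congruent to a unique sum of caps outside $J$, and this sum is nonempty.

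Let $\beta(c)$ be the set of pairs whose sums contain $c$. In $L_{J+c}$, these pairs are congruent to $c$, and all other pairs of $P$ are words. Self-dual codes of length at most $6$ are pairings, so maximality gives $|\beta(c)|\ge3$. If some $|\beta(c)|\ge w$, then $L_{J+c}$ has $\nu\le1$ and large support, and we are done.

Otherwise the sets $\beta(c)$ are small, and they cover $P$. So they contain a large sunflower with nonempty petals, indexed by a set $J'$ of caps. In $L_{J\cup J'}$, the caps of $J'$ are independent, and each pair in the petal of $c$ is congruent to $c$. If $w$ petals have at least two pairs, we obtain $w$ independent triples.

We may therefore assume that every petal is a single pair $\pi_c$. The kernel is then nonempty, and its pairs are congruent to $\sum_{c\in J'}c$. All other pairs of $P$ are words.

Choose a word $v_c$ that splits $c$ and no other cap of $J'$. After adding words, $v_c$ is supported on $\pi_c$, the kernel and the caps of $J'$. Pass to a large subset of $J'$ on which the $v_c$ agree on the kernel. Their common part there has even size, so orthogonality makes the relation $c'\subseteq v_c$ symmetric. By Ramsey's theorem, we may assume that it has a constant truth value $\varepsilon$. Close the discarded caps.

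Then $\rho_c=(v_c\cap(\pi_c\cup c))+\varepsilon c$ is a pair, and $\rho_c+\rho_{c'}=v_c+v_{c'}$ is a word. The pair $\rho_c$ is not a word, since it is not orthogonal to the word formed by a kernel pair and $\sum_cc$. So the support is large.

Finally, replace $\pi_c$ and $c$ by $\rho_c$ and its complement in $\pi_c\cup c$, and keep the other pairs of $P$. This pairing has rank at most $2$ modulo the code. ∎

**Lemma 17.** *Let $a\ge2$ and $w\ge3$, and let $S$ have a response with sufficiently large $\nu$. Some faithful sequence of plain fixings and closings of caps gives a system $S'$ with one of the following properties.*

1. *$S'$ has no elements and has $w$ independent triples.*
2. *$S'$ has a response with $\nu\ge a$, and it has $w$ disjoint congruent pairs that are not words.*

*Proof.* Let $L^*$ be the given response, and let $\sigma\ge2\nu(L^*)$ be the size of its support. For $A\subseteq\Omega$, the function
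$$\theta_A(v)=|v|/2+|v\cap A|\pmod 2$$
is a quadratic form on the even sets, and its polarization is the intersection form. The sets $A$ for which $\theta_A$ vanishes on $L^*$ form a coset of $L^*$, known as its shadow [4].

Choose $A$ uniformly in this coset. The expectation of $(-1)^{|A\cap\pi|}$ is $-1$ for a pair $\pi\in L^*$, and it is $0$ for every other pair. Hence $(|\Omega|-2|A|)^2$ has expectation $\sigma$. Fix an $A$ for which this square is at least $\sigma$.

Call a self-dual code *good* if $\theta_A$ vanishes on it. Every pair in a good code has exactly one terminal in $A$. So every good code has support of size at least $\sqrt\sigma$. Moreover, among the three Lagrangians containing a hyperplane of a good code, exactly two are good.

Among all patterns whose response is good and has $\nu\ge a$, choose one with the fewest options $y$. Let $L$ be its response.

Suppose that the pattern uses some $y$. For each element fixed at $y$, the response depends on that element, and one of its plain options gives another good response. By minimality, that response has $\nu<a$. Hence $\nu(L)=a$. By Lemma 4, these elements have distinct hyperplanes, so by Lemma 15 there are at most $\varphi(a)$ of them. Let $S'$ be obtained by fixing all other elements.

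Suppose instead that the pattern is plain, and apply Lemma 16 to $L$. Either we obtain property 1, or closing caps leads to a code with $\nu\le2$ and support as large as we wish. Close these caps one at a time. Some intermediate code has $\nu=a$, and its support is at least as large. Let $S'$ be this code.

In both remaining cases, $S'$ has at most $\varphi(a)$ elements and a response with $\nu=a$ and very large support. A nearest pairing has many pairs outside this response. They fall into at most $2^{a+\varphi(a)}$ classes modulo $S'$, which gives property 2. We make the sequence faithful as in Section 2.2. ∎

**Lemma 18.** *For every $m$ there is $a$ with the following property. If $S$ has a response with $\nu\ge a$, then a plain pattern and the closing of some caps give a code $L$, together with a set $\Pi$ of at most three pairs, such that $L/\Pi$ has $m$ independent triples.*

*Proof.* We proceed in at most $m$ rounds. After round $i$, the current system $S$ has $i$ independent triples. Their pairs belong to a set $\Pi_i$ of at most $6i$ disjoint pairs whose union is a union of caps. Moreover, $S/\Pi_i$ has a response with $\nu$ large enough for the remaining rounds.

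Apply Lemma 17 to $S/\Pi_i$, with $w$ large in terms of $m$, and perform the resulting operations on $S$. By faithfulness, the old triples stay independent.

In case 2, the $w$ pairs fall into at most $2^{6m}$ classes modulo $S$. So three of them form a triple of $S$, and it is independent of the old ones. Add its pairs to $\Pi_i$, and pair up the other terminals of the caps that it meets. This lowers $\nu$ by at most $6$.

If all $m$ rounds are of this kind, fix the remaining elements plainly and faithfully for $S/\Pi_m$, and take $\Pi=\emptyset$.

In case 1, we have a code $L$ and $w$ independent triples $(\pi_1,\pi_2,\pi_3)$ of $L/\Pi_i$. Modulo $L$, the vectors $\pi_1+\pi_2$ and $\pi_1+\pi_3$ lie in the span of $\Pi_i$. So $m+1$ of the triples agree in both vectors modulo $L$. Let $\Pi$ consist of the pairs of one of them. The other $m$ are independent triples of $L/\Pi$. ∎

We can now exhibit the vortices. Recall that $\mathcal C$ is universal and minor-closed, and that it excludes $M(K_s)$ and its dual.

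**Theorem 19.** *There are self-dual codes $L_1,L_2,\dots$ with the following properties.*

1. *$L_m$ has $O(m)$ terminals, and it has $m$ independent triples after closing at most three pairs. The code, the triples and the pairs can be computed in time polynomial in $m$.*
2. *$L_m\circ F$ is the system of a code in $\mathcal C$ for every plane network $F$ whose ends are the terminals of $L_m$.*

*Proof.* Fix a large $m'$. By Proposition 14 and Lemma 18, for some $n$ and every $h$ we obtain a code $L$ of length at most $n$ such that $L/\Pi$ has $m'$ independent triples. One code $L$ occurs for infinitely many $h$. It satisfies property 2 for all networks of width at most $n$, and $n\ge m'$.

Let $\Lambda$ be the span of the caps, and let $\Lambda'$ be the span of the pairs $\{2i,2i+1\}$, numbered cyclically. The words of a code split into $x$-parts and $z$-parts, and the faces between consecutive ends alternate in colour. Since only plain operations were used, we have $L=(L\cap\Lambda)\oplus(L\cap\Lambda')$. Hence $(L+\Lambda)\cap(L+\Lambda')=L$.

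It follows that half of the triples are independent modulo $L+\Lambda$ or modulo $L+\Lambda'$. Rotating the numbering if necessary, assume the former. After discarding three more triples, they are independent modulo $L+\Lambda+\langle\Pi\rangle$. So any subfamily remains a family of independent triples in $L_J/\Pi$, provided that the set $J$ of caps covers the subfamily and $\Pi$.

Let $W$ be the space of those sets of caps that are split by a word of $L$. The code $L_J$ is determined by the order of $J$ and by $W\cap\mathbb F_2^J$. Equivalently, it is determined by this order and the linear relations among the unit vectors $e_c$, $c\in J$, modulo $W$.

Call the caps that meet $\Pi$ *fixed*, and call the set of caps that meet a triple its *cell*. Pass to a subfamily whose cells are disjoint from each other and from the fixed caps. For cell $i$, let $U_i$ be spanned by the vectors $e_c$ of this cell and of the fixed caps. Then $\dim U_i\le12$.

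Many of the $U_i$ are independent modulo a common subspace $K$. To see this, start with the span $K$ of the fixed caps, and take a maximal family that is independent modulo $K$. If this family is small, then many $U_i$ share a vector outside $K$. Add that vector to $K$ and repeat, at most twelve times.

By the pigeonhole principle and Ramsey's theorem, we may assume two more things. All cells have the same linear relations with a basis of $K$, and their triples occupy the same positions. The relative order of the caps of two cells, and of the fixed caps, depends only on which of the two cells comes first.

A bounded amount of data now describes the code $L_m$ obtained by keeping $m$ cells and the fixed caps. The same data occur for infinitely many $m'$. So each $L_m$ satisfies property 2 for arbitrarily large width. ∎

*Proof of Theorem 2.* We first note a sufficient condition. Suppose that a system has elements $u_i$ and $u_{ij}$, for $1\le i<j\le p$, and that the relations among their vectors $z$ are generated by the words $z_i+z_j+z_{ij}$.

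Fix each $u_{ij}$ at $x_{ij}+d_{ij}z_{ij}$. By orthogonality to the generating words, no nonzero combination of the $z_i$ becomes a word. So the result is spanned by words $x_i+\sum_jK_{ij}z_j$ with $K$ symmetric. Changing $d_{ij}$ toggles $K_{ij}$ and two diagonal entries, and the diagonal is removed by renaming options. Thus every $p$-vertex graph is a vertex-minor.

If $\mathcal C$ contains all graphic or all cographic codes, take $M(K_{p+1})$ or its dual. Otherwise Theorem 19 applies. Take $L_m$ with $m=p^2$, and close its at most three extra pairs.

We use the following observation. Let $D$ be a set of disjoint pairs, divided into classes of congruent pairs. Close a set $D'$ of pairs formed from their terminals, and leave one pair of each class untouched. Then all new relations in $\langle D\rangle$ come from $\langle D\rangle\cap\langle D'\rangle$.

Indeed, let $\delta+\delta'$ be a word, with $\delta\in\langle D\rangle$ and $\delta'\in\langle D'\rangle$. It is orthogonal to the sum of any pair of $D$ and the untouched pair of its class. So $\delta'$ splits no pair of $D$, and hence $\delta'\in\langle D\rangle$.

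Arrange the triples in $p$ lists of length $p$. For consecutive triples in a list, join both terminals of the first pair of one to those of the second pair of the next. The third pairs now form $p$ independent classes $\ell_1,\dots,\ell_p$, with $p$ pairs each.

For each $i<j$, join one terminal of a pair of class $\ell_i$ to one terminal of a pair of class $\ell_j$. This leaves a pair of class $\ell_i+\ell_j$. One pair of each class $\ell_i$ stays untouched, so no new relations arise.

Place a vertex on the two wires of each of these $\binom{p+1}2$ pairs, and call its turn option $z$. The relations among these options are exactly those among the vectors $\ell_i$ and $\ell_i+\ell_j$.

Now close all remaining ends, faithfully for the system in which these vertices are fixed at $z$. Among any three ends, some pair is not a word, so this is possible until only two ends remain. Closing the last two changes nothing. The resulting system satisfies the sufficient condition above.

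The construction has $O(p^2)$ wires, and we can draw it in a disc with $O(p^4)$ crossings. Replace each crossing by a vertex that is to be fixed at $y$. This gives a plane network $F$, and $L_m\circ F$ is the required code. Repeating a coordinate replaces a vertex of $F$ by a plane network, so all repetitions lie in $\mathcal C$. ∎

*Proof of Theorem 1.* We reduce from computing the polynomial $W_D$ for an arbitrary binary code $D$, which is #P-hard [14]. Apply Theorem 2 to a fundamental graph of $D$, obtaining a code $C$ of length $n$.

By the stabilizer interpretation of vertex-minors [6], the vector $\sum_{c\in C}|c\rangle$ can be turned into a nonzero multiple of $\sum_{d\in D}|d\rangle$. To do so, contract each removed coordinate with one of $(1,0)$, $(0,1)$, $(1,\pm1)$, $(1,\pm i)$, and apply a single-qubit Clifford matrix to each remaining coordinate. These choices are found in polynomial time by Gaussian elimination. Hence
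$$W_D(\zeta)=\mu\sum_{c\in C}\prod_ef_e(c_e,\zeta),$$
where the functions $f_e$ are affine in $\zeta$ and come from a fixed finite list. The constant $\mu$ is determined by $W_D(0)=1$.

Repeat each coordinate with the $k$-th function of the list $(n+1)^k$ times. The resulting code $C'$ has polynomial length. Its weight enumerator records the weights of codewords separately for each function, so it determines the sum above.

Finally, repeating all coordinates of $C'$ a further $r$ times gives a member of $\mathcal C$ whose weight enumerator at $z$ is $W_{C'}(z^r)$. The numbers $z^r$ are distinct, so polynomial interpolation recovers $W_{C'}$. ∎

## 6 Conclusion and outlook

Every universal minor-closed class of binary codes is efficiently universal and has #P-hard weight enumerators. Unless it contains all graphic or all cographic codes, its hard instances can be taken to be planar apart from one periodic vortex.

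We have not proved the converse. If the conjecture of Geelen and McCarty holds, then Theorem 2 gives a complete dichotomy for measurement-based computation on these classes. For exact counting, the remaining step is the following.

**Question 20.** *Can weight enumerators be computed in polynomial time on every class of binary codes that excludes a vertex-minor?*

A positive answer would make Theorem 1 sharp for every minor-closed class. The structure theorem announced in [1] is a natural route to it. It would also be interesting to reduce the vortices of Theorem 19 to an explicit list of minimal ones, as was done for perfect matchings in graphs [18]. For permanents under matching minors, vortices are likewise known to cause hardness [17], and we do not know whether our method extends to that setting.

## References

[1] H. Barabash, J. Geelen, R. McCarty, C. McFarland, P. Wollan. Finding full immersions is fixed-parameter tractable in labeled tour graphs. arXiv:2611.06776.

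[2] A. Bouchet. Isotropic systems. *European J. Combin.* 8, 1987.

[3] A. Bouchet. Graphic presentations of isotropic systems. *J. Combin. Theory Ser. B* 45, 1988.

[4] J. H. Conway, N. J. A. Sloane. A new upper bound on the minimal distance of self-dual codes. *IEEE Trans. Inform. Theory* 36, 1990.

[5] R. Curticapean, M. Xia. Parameterizing the permanent: Hardness for $K_8$-minor-free graphs. arXiv:2108.12879.

[6] A. Dahlberg, S. Wehner. Transforming graph states using single-qubit operations. *Phil. Trans. R. Soc. A* 376, 2018.

[7] M. E. Fisher. On the dimer solution of planar Ising models. *J. Math. Phys.* 7, 1966.

[8] A. Galluccio, M. Loebl. On the theory of Pfaffian orientations. I. *Electron. J. Combin.* 6, 1999.

[9] J. Geelen, B. Gerards, G. Whittle. Excluding a planar graph from GF(q)-representable matroids. *J. Combin. Theory Ser. B* 97, 2007.

[10] J. Geelen, P. Hliněný, G. Whittle. Bridging separations in matroids. *SIAM J. Discrete Math.* 18, 2005.

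[11] B. Harrison, V. Iyer, O. Parekh, K. Thompson, A. Zhao. Fermionic insights into measurement-based quantum computation: Circle graph states are not universal resources. arXiv:2510.05557.

[12] M. Hebenstreit, R. Jozsa, B. Kraus, S. Strelchuk, M. Yoganathan. All pure fermionic non-Gaussian states are magic states for matchgate computations. *Phys. Rev. Lett.* 123, 2019.

[13] P. Hliněný. The Tutte polynomial for matroids of bounded branch-width. *Combin. Probab. Comput.* 15, 2006.

[14] F. Jaeger, D. L. Vertigan, D. J. A. Welsh. On the computational complexity of the Jones and Tutte polynomials. *Math. Proc. Cambridge Philos. Soc.* 108, 1990.

[15] R. McCarty. *Local Structure for Vertex-Minors.* PhD thesis, University of Waterloo, 2021.

[16] S. Oum. Rank-width and vertex-minors. *J. Combin. Theory Ser. B* 95, 2005.

[17] A. C. Giannopoulou, D. M. Thilikos, S. Wiederrecht. Excluding single-crossing matching minors in bipartite graphs. arXiv:2212.09348.

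[18] D. M. Thilikos, S. Wiederrecht. Killing a vortex. arXiv:2207.04923.

[19] M. Van den Nest, W. Dür, A. Miyake, H. J. Briegel. Fundamentals of universality in one-way quantum computation. *New J. Phys.* 9, 2007.
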